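# The Spin(14) matrix factorization from a single null vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abuaf and Manivel proved that a natural symmetric 14 × 14 matrix of quartics on a half-spin representation of Spin(14) squares to the octic invariant times the identity. We give a short, self-contained proof by showing that the matrix sends null vectors to null vectors. This requires only one column of the matrix, which is found by counting degrees modulo 3.

## 1. Introduction

Let $V=\mathbb C^{14}$ be the vector representation of $G=\mathrm{Spin}_{14}(\mathbb C)$, and let $\Delta$ be a half-spin representation. A spinor $z\in\Delta$ determines a three-form $\Omega_z$ on $V$. Contracting $\Omega_z$ with itself in two arguments gives a symmetric endomorphism $M_z$ of $V$, quartic in $z$. The definitions are recalled in §2.

**Theorem** (Abuaf–Manivel [AM, Theorem 2.3.2]). *There is a nonzero $G$-invariant form $J$ of degree eight on $\Delta$ such that*
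$$M_z^2=J(z)\,\mathrm{Id}_V\qquad\text{for all }z\in\Delta .$$
*Every invariant octic is a multiple of $J$. Thus $(M,M)$ is a matrix factorization of the octic invariant.*

**Previous work.** Sato and Kimura [SK] showed that $\mathbb C^*\times G$ has an open orbit in $\Delta$, with stabilizer algebra of type $G_2\times G_2$; they attribute the existence of this orbit to Shintani. Gyoja [Gy] constructed the octic explicitly. I know three arguments for the factorization.

1. The proof in [AM] quotes the open orbit and an explicit point of it. It then computes the whole three-form and the whole matrix at that point.
2. A remark after that proof replaces the matrix computation by the invariant theory of $G_2$ and the absence of a quartic invariant on $\Delta$. It still needs the open orbit, and by itself it does not show that $J\ne0$.
3. Rigby [R, §8] uses the theory of structurable algebras to factor the norm of any bi-octonion algebra, in characteristic different from 2 and 3.

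**What is new.** The proof below uses no orbit theorem, no stabilizer computation, no octonions or exceptional groups, and no prior knowledge of the invariants. It rests on the following observation.

> **(∗)** If a symmetric endomorphism $A$ of a nondegenerate complex quadratic space of dimension at least 3 sends null vectors to null vectors, then $A^2$ is scalar.

Indeed, $(A^2v,v)=(Av,Av)$ vanishes wherever the irreducible polynomial $(v,v)$ does, so it is a constant multiple of $(v,v)$.

By equivariance it suffices to test one null vector $e$. Its stabilizer puts a general spinor into a normal form in which $M_ze$ is visibly null. One further entry of $M$ shows that $J\neq0$.

The complete proof is in §3. It includes the uniqueness of the octic, which [AM] quotes. Section 4 records two by-products that are not needed for the theorem: the factorization holds over $\mathbb Z$ after dividing $M$ by 6, and (∗) also gives the magic-square factorizations of [AM] uniformly.

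## 2. Definitions

Let $E$ have basis $e_1,\dots,e_7$, with dual basis $f_1,\dots,f_7$. Give $V=E\oplus E^*$ the symmetric form for which $E$ and $E^*$ are isotropic and $(e_i,f_j)=\delta_{ij}$. Write $e_{123}=e_1\wedge e_2\wedge e_3$, and so on.

On $\bigwedge E$, let $e_i$ act by wedge product and $f_i$ by contraction. Then
$$uv+vu=(u,v)\qquad(u,v\in V).$$
The Lie algebra of $G$ is spanned by the commutators $[u,v]$, and $g(vs)=(gv)(gs)$ for $g\in G$, $v\in V$, $s\in\bigwedge E$. The group acts on $V$ through $\mathrm{SO}(V)$, so it is transitive on nonzero null vectors. We take $\Delta=\bigwedge^{\mathrm{even}}E$. The other half-spin representation differs from it by an automorphism of $G$ induced by a reflection of $V$.

Let $\tau$ reverse the order of wedge factors, and let $\langle s,t\rangle$ be the coefficient of $e_{1234567}$ in $s^\tau\wedge t$. This is the usual spinor pairing [C]. It satisfies
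$$\langle s,t\rangle=-\langle t,s\rangle,\qquad \langle vs,t\rangle=\langle s,vt\rangle\quad(v\in V).$$
The first identity holds because $\tau=-1$ on $\bigwedge^7E$. The second is immediate for $v=e_i$. For $v=f_i$, apply $f_i$ to $s^\tau\wedge t=0$, where $\deg s+\deg t=8$.

These identities show that the pairing is $G$-invariant and that
$$\langle z,vz\rangle=0. \tag{1}$$
By (1) and the Clifford relation, the trilinear form
$$\Omega_z(u,v,w)=\langle z,uvw\,z\rangle$$
is alternating. With $(v_r)$ and $(v^r)$ dual bases of $V$, define $M_z$ by
$$(M_zu,v)=\sum_{r<s}\Omega_z(u,v_r,v_s)\,\Omega_z(v,v^r,v^s). \tag{2}$$
The right side is the scalar product of the two-forms $\Omega_z(u,\cdot,\cdot)$ and $\Omega_z(v,\cdot,\cdot)$. Hence $M_z$ is symmetric, is independent of the basis, and satisfies $M_{gz}=gM_zg^{-1}$.

This is the matrix of [AM], up to normalization. There $f_i$ acts by twice the contraction, which replaces $M_z$ by $\frac1{16}M_{Dz}$, where $D$ multiplies $\bigwedge^{2k}E$ by $2^k$.

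## 3. Proof of the theorem

Put $e=e_7$, $f=f_7$ and $\omega=e_{123456}$. **From now on, $i$ and $j$ run from 1 to 6.**

The *level* of a monomial is the number of its factors among $e_1,\dots,e_6$. A monomial in $\Delta$ contains $e$ exactly when its level is odd. Let $L\subset\Delta$ be spanned by the monomials of levels 0, 3 and 6. Its elements are
$$z=a+e\wedge\varphi+b\,\omega,\qquad a,b\in\mathbb C,\quad \varphi\in\textstyle\bigwedge^3\operatorname{span}(e_1,\dots,e_6).$$
Let $H\subset G$ be the stabilizer of the vector $e$.

**Lemma 1.** *The set $H\cdot L$ is Zariski dense in $\Delta$.*

*Proof.* The operators
$$ee_i,\qquad e_ie_j,\qquad f_if_j,\qquad ef_i\qquad(i<j\text{ where both occur})$$
lie in $\operatorname{Lie}G$ and commute with $e$, so they lie in $\operatorname{Lie}H$. They send $1+\omega\in L$ to
$$e\wedge e_i,\qquad e_i\wedge e_j,\qquad f_if_j\omega,\qquad e\wedge f_i\omega .$$
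Up to sign, these are all the monomials in $\Delta$ of levels 1, 2, 4 and 5. So the action map $H\times L\to\Delta$ has surjective differential at $(\mathrm{id},1+\omega)$. ∎

**Lemma 2.** *For $z=a+e\wedge\varphi+b\omega\in L$, we have $M_ze=-6a^2b^2f$.*

*Proof.* The operators $e_i$ shift the level by $+1$, the $f_i$ by $-1$, and $e,f$ by $0$. Two monomials pair to zero unless their levels add up to 6. All levels in $z$ are multiples of 3, so we have the following rule:

> $\Omega_z$ vanishes on three basis vectors unless their total shift is divisible by 3.

Take $u\in\{e,f\}$ in (2). By the rule, and because $\Omega_z(u,e,f)=0$, only the pairs $(e_i,f_j)$ contribute. The dual pair is $(f_i,e_j)$, so
$$(M_zu,v)=-\sum_{i,j}\Omega_z(u,e_i,f_j)\,\Omega_z(v,e_j,f_i)\qquad(u\in\{e,f\}). \tag{3}$$

Now $ez=ae+b\,e\wedge\omega$ has only levels 0 and 6. The part of $e_if_jz$ in these levels is $\delta_{ij}b\,\omega$. Since $\langle e,\omega\rangle=1$,
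$$\Omega_z(e,e_i,f_j)=\langle ez,e_if_jz\rangle=ab\,\delta_{ij}.$$
Therefore
$$(M_ze,v)=-ab\sum_i\Omega_z(v,e_i,f_i).$$
We evaluate this on the basis of $V$.

- For $v=e$, it equals $-6a^2b^2$.
- For $v=e_j$ or $v=f_j$, it vanishes by the rule.
- For $v=f$, note that $\sum_ie_if_i$ multiplies each monomial by its level, and that $f$ kills $1$ and $\omega$. So the sum equals $3\langle z,fz\rangle$, which is zero by (1).

These values say that $M_ze=-6a^2b^2f$. ∎

**The square is scalar.** The polynomial $z\mapsto(M_ze,M_ze)$ is $H$-invariant. It vanishes on $L$ by Lemma 2, hence on $\Delta$ by Lemma 1. Every nonzero null vector has the form $ge$ with $g\in G$, and $M_z(ge)=gM_{g^{-1}z}e$ is then null. By (∗),
$$M_z^2=J(z)\,\mathrm{Id}_V ,$$
where $J(z)=\frac1{14}\operatorname{tr}M_z^2$ is an invariant form of degree eight.

**The scalar is not identically zero.** Take $\varphi=e_{123}+e_{456}$ and $z_0=1+e\wedge\varphi+\omega$. Since $fz_0=\varphi$,
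$$\Omega_{z_0}(f,e_i,f_j)=\langle\varphi,\ e\wedge e_if_j\varphi\rangle=\pm\delta_{ij}.$$
Indeed, $e_if_i\varphi$ is one of the two monomials of $\varphi$, while for $i\ne j$ the form $e_if_j\varphi$ involves neither. So (3) gives $(M_{z_0}f,f)=-6$. By Lemma 2,
$$J(z_0)=(M_{z_0}e,M_{z_0}f)=-6\,(f,M_{z_0}f)=36 .$$
This proves the factorization.

**The octic is unique.** Let $K\subset\mathbb C^*\times G$ be the subgroup preserving $L$. Its Lie algebra contains the operators $1$, $ef$ and $e_if_j$. Apply them to $z_0$.

The $e_if_j$ with one index in $\{1,2,3\}$ and the other in $\{4,5,6\}$ give, up to sign, the 18 monomials of $L$ absent from $z_0$. In terms of the remaining monomials $1,\ \omega,\ e\wedge e_{123},\ e\wedge e_{456}$, the operators $1,\ e_1f_1,\ e_4f_4,\ ef$ give the independent vectors
$$(1,1,1,1),\quad(0,1,1,0),\quad(0,1,0,1),\quad(0,0,1,1).$$
So $Kz_0$ is dense in $L$. If $J'$ is any invariant octic, then $J'-\frac{J'(z_0)}{36}J$ vanishes on $Kz_0$, hence on $L$, hence on $\Delta$ by Lemma 1. The theorem is proved. ∎

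The ingredients have classical origins. The spinor $1+\omega$ is Igusa's generic spinor in dimension twelve [I]. Up to signs, $z_0$ is the point used in [SK] and [AM], and $\Omega_z(f,e_i,f_j)$ is the matrix that Hitchin [H] attaches to $\varphi$. No result of these papers was used.

## 4. Two by-products

### 4.1. All characteristics

In the bases of §2, the entries of $M$ are polynomials with integer coefficients.

**Proposition 3.** *These coefficients are all divisible by 6. Hence $(M/6)^2=(J/36)\,\mathrm{Id}$ is an identity over $\mathbb Z$, and the octic $J/36$ is nonzero over every field.*

*Proof.* Let $u,v$ be distinct orthogonal basis vectors. The element $g=\exp(t\,uv)=1+t\,uv$ of $G$ acts on $V$ by
$$w\mapsto w+t(v,w)u-t(u,w)v. \tag{4}$$
For such $g$, the relation $M_{gz}\,g=gM_z$ is a polynomial identity over $\mathbb Z$. So is Lemma 2. Both therefore hold over an algebraically closed field $k$ of characteristic 2 or 3, over which we now work.

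Let $X_1,\dots,X_{42}$ be the operators in Lemma 1. The map
$$k^{42}\times L\to\Delta,\qquad (t,z)\mapsto(1+t_1X_1)\cdots(1+t_{42}X_{42})z$$
has a signed permutation matrix as its Jacobian at $(0,1+\omega)$, so it is dominant. Each factor fixes $e$, and $M_ze=0$ on $L$ by Lemma 2. Hence $M_ze=0$ for all $z$.

The common kernel of the $M_z$ thus contains $e$ and is stable under the maps (4). Taking $v=f$ and $w=e$ shows that it contains every $e_i$ and $f_i$. Taking $(u,v,w)=(f,f_1,e_1)$ shows that it contains $f$. So $M$ vanishes modulo 2 and modulo 3. Finally, $J(z_0)/36=1$. ∎

### 4.2. The magic square

Abuaf and Manivel also obtain factorizations from graded Lie algebras, by a case-by-case check [AM, Theorem 3.2.1(2)]. Observation (∗) treats these together.

**Proposition 4.** *Let $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ be a graded complex simple Lie algebra with $\dim\mathfrak g_2\ge3$. Suppose that the image of $\mathfrak g_0$ in $\mathfrak{gl}(\mathfrak g_2)$ is $\mathbb C\oplus\mathfrak{so}(q)$, with $q$ nondegenerate. Identify $\mathfrak g_{-2}\cong\mathfrak g_2^*\cong\mathfrak g_2$ by the Killing form and $q$. For $z\in\mathfrak g_1$, put*
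$$P_z=(\operatorname{ad}z)^4:\mathfrak g_{-2}\to\mathfrak g_2 .$$
*Then $P_z^2$ is scalar. The scalar is nonzero if $z$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element acts on each $\mathfrak g_m$ by $2m$.*

*Proof.* Choose a Cartan subalgebra in $\mathfrak g_0$ and positive roots of nonnegative degree. A highest root vector $x$ lies in $\mathfrak g_2$. It is a highest weight vector for $\mathfrak{so}(q)$, so it is null. Let $C$ be the closure of its adjoint orbit.

The set $C\cap\mathfrak g_2$ is a nonzero closed $\mathrm{SO}(q)$-stable cone, so it is either the null cone or all of $\mathfrak g_2$. The latter is impossible, because the tangent space $T_xC=[\mathfrak g,x]$ meets $\mathfrak g_2$ in $[\mathfrak g_0,x]\subset x^\perp$. The same argument with a lowest root vector shows that $C\cap\mathfrak g_{-2}$ is the null cone.

For null $v\in\mathfrak g_{-2}$ we therefore have
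$$P_zv=24\lim_{t\to\infty}t^{-4}\exp(t\operatorname{ad}z)\,v\ \in\ C\cap\mathfrak g_2,$$
so $P_zv$ is null. Moreover $P_z$ is symmetric, because $\operatorname{ad}z$ is skew for the Killing form. Now apply (∗).

The last assertion holds because, in a finite-dimensional $\mathfrak{sl}_2$-module, the fourth power of the raising operator maps weight $-4$ isomorphically onto weight $4$. ∎

In Bourbaki numbering, the gradings of [AM, §3.2] with $\dim\mathfrak g_2>1$ are
$$(C_3,\alpha_2),\quad(F_4,\alpha_4),\quad(E_6,\{\alpha_1,\alpha_6\}),\quad(E_7,\alpha_6),\quad(E_8,\alpha_1).$$
Here $\mathfrak g_2$ is the vector representation of $\mathfrak{so}_n$, with $n=3,7,8,10,14$ respectively. The required triples exist: the nilpotent orbits $[3,3]$ in $C_3$, $\tilde A_2$ in $F_4$, and $2A_2$ in $E_6,E_7,E_8$ have weighted Dynkin diagrams with 2 at the listed nodes and 0 elsewhere [CM, Chapters 5 and 8]. So in each case $(P,P)$ factors a nonzero semi-invariant octic. The separate statement about generic stabilizers in [AM, Theorem 3.2.1(1)] is neither used nor reproved here.
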